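# Storage capacity of episodic memory in LLMs with arbitrary prior knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** An episode should be cheap to store when most of it could have been predicted. A recent theory of low-rank adaptation (LoRA) in large language models (LLMs) made this precise for two idealized priors: no prior knowledge, and a single unshared rival for each event. In both cases, a replica calculation gives a capacity proportional to the adapter's rank and inversely proportional to the logarithm of the vocabulary size, and it was suggested that this may hold for any prior. Here we determine the capacity for every table of pretrained biases. For a Gaussian readout, we prove that the required number of feature neurons equals the value of a deterministic problem of arranging balls in the latent space, with a relative error that vanishes at small load, uniformly over all priors. For Zipf-like priors the solution is explicit. The adapter needs two parameters per nat of surprise, measured by the log-rank of each event, so that capacity can be independent of vocabulary size. We also treat rivals that are shared between events, and show that sharing can make capacity independent of rank. Neither of the suggested scalings is therefore universal, although both earlier large-vocabulary laws follow rigorously as special cases.

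## I. Introduction

The cost of remembering an experience depends on what a network already knows. In the theory of complementary learning systems, single episodes are recorded against a background of cortical knowledge [2], and an economical store should spend its synapses on what that background gets wrong. LoRA fine-tuning [3] is a concrete version of this arrangement: a frozen LLM makes predictions, and a small adapter corrects them.

Stepanyants, Pan, Lee, and Sompolinsky [1] turned this picture into a capacity problem. A rank-$R$ adapter that writes into $N$ feature neurons must make the correct token, out of $M$, win at each of $P$ positions. They solved the problem by the replica method without a prior, and for a *pair model* in which the prior prefers one private rival to each target. At large $\beta=M/N$, both solutions give

$$\alpha=\frac PN\approx C\,\frac{R}{\log\beta},\tag{1}$$

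with $C=1/2$ in the absence of a prior. Their derivation assumes that the learned connections densely cover a sphere. They suggested that Eq. (1) may extend to any prior, and left open the case in which targets have several, shared rivals.

Other capacity results do not include a prior. The threshold $d^2=2n\log n$ for $n$ associations in a $d\times d$ linear memory has been proved [4], and extensions to ranks proportional to $d$ have been studied [5]. The capacity of adapters has been measured empirically [6,7]. Winning a low-rank competition is a known convex-hull condition [8,9], which connects the problem to projections of Gaussian point clouds [10]. A cost of $2\log\beta$ per item also appears in the face counts of random polytopes [11], and prior information is known to reduce the corresponding cost in sparse recovery [12,13].

We ask three questions. What is the capacity for a general prior? Which property of an episode sets its cost? And is Eq. (1) universal?

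We answer the first with a variational formula that holds for every table of biases. It uses neither replicas nor an assumption about the geometry of solutions, and it is sharp at small load, the regime of Eq. (1). Solving it for Zipf-like priors answers the second question: an event that the prior ranks in $k$th place costs $2\log k$ parameters, up to a ceiling set by the vocabulary. The answer to the third is no, both for the dependence on $\beta$ and for the dependence on $R$.

## II. The model

We use the model of Ref. [1]. The targets are distinct, and we label tokens so that the target at position $\mu$ is token $\mu$. Tokens $n>P$ are *distractors*. Token $n$ has a readout vector $a_n\in\mathbb R^N$ and a functional connection $h_n=U^\top a_n\in\mathbb R^R$. The matrix $U\in\mathbb R^{N\times R}$ and the latent vectors $x_\mu\in\mathbb R^R$ are trained freely. The episode is stored if

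$$x_\mu\cdot(h_\mu-h_n)+\delta^n_\mu>0\qquad\text{for all }\mu\le P,\ n\ne\mu,\tag{2}$$

where $\delta_\mu^n$ is the pretrained logit of the target minus that of token $n$.

The table $\delta$ is arbitrary. The readout matrix $A$, with rows $a_n$, has independent standard Gaussian entries and is independent of $\delta$, as in the pair model. Adding a feature neuron adds a column to $A$. We write $N_c$ for the smallest $N$ at which Eq. (2) has a solution, and $\alpha_c=P/N_c$ for the capacity.

The rank $R\ge2$ is fixed. The letter $K$ denotes constants that depend only on $R$ and may change from line to line. We define

$$\tau=\sqrt{2\log(M/P)},$$

and assume $M\ge4P$ whenever $\tau$ appears. The notation $X\simeq Y$ means that $X/Y\to1$ in probability as $P$ and $N_c/P$ grow. Since $N_c$ will be at most of order $P\tau^2$, we then have $\tau^2\simeq2\log\beta$ at capacity.

## III. Arbitrary biases

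An adapter need not control each connection exactly. It only has to keep it in a region where it does no harm. We call a *layout* an assignment to each token of a ball in $\mathbb R^R$, with center $c_n$ and radius $r_n\ge0$, such that targets have radius zero and

$$\hat x_\mu\cdot(c_\mu-c_n)-r_n+\lambda_\mu\delta_\mu^n>0\qquad\text{for all }\mu\le P,\ n\neq\mu,\tag{3}$$

for some unit vectors $\hat x_\mu$ and numbers $\lambda_\mu>0$. If every $h_n$ lies in its ball, then Eq. (2) holds with $x_\mu=\hat x_\mu/\lambda_\mu$.

Let $\|c\|^2$ be the largest eigenvalue of $\sum_nc_nc_n^\top$. We define the *cost* of a layout as the bracket below, and minimize it:

$$\mathcal E=\inf_{\text{layouts}}\Big[\,\|c\|^2+\sum_{n=1}^M e^{-r_n^2/2}\Big].\tag{4}$$

The first term is the price of moving connections away from the origin. The second is the price of confining them, and reflects how often a Gaussian vector would leave its ball unaided. The quantity $\mathcal E$ does not involve the readout. It is finite, and $\mathcal E\ge P$.

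**Theorem 1.** *For every $M$, $P$, and table $\delta$, with probability at least $1-Ke^{-P/2}$,*

$$|N_c-\mathcal E|\le K\,P^{1/4}\mathcal E^{3/4}.\tag{5}$$

The relative error is thus $K(P/\mathcal E)^{1/4}$, whatever the number of rivals, their strengths, or the way they are shared.

Appendix A converts a layout into an adapter, using one linear regression and $R$ linear programs. Appendix B converts every adapter into a layout, which is the harder direction because the adapter chooses which competitors to suppress after seeing the readout. The key observation is that at each position the most threatening competitors form an initial segment of the prior's ranking. Unions of such segments are few enough to be controlled simultaneously, regardless of $M$.

*LoRA-only.* For $\delta=0$, Eq. (4) gives $R\mathcal E\simeq P\tau^2$ (Appendix C). Hence $\alpha_c\simeq R/(2\log\beta)$, which proves Eq. (1) in this case. The same layout works for any table, so no prior makes the capacity smaller at leading order.

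## IV. Ranked bias model

A language model orders the whole vocabulary, with logits that fall gradually with rank. Suppose that at position $\mu$ the token of rank $j$ has logit $-f_\mu(\sqrt{2\log j})$, where $f_\mu$ is convex and strictly increasing. This includes Zipf's law with any exponent $\gamma>0$, for which the logit is $-\gamma\log j$, as well as geometric decay of the probabilities.

The target has a prescribed rank $k_\mu$. The other tokens fill the remaining ranks uniformly at random, independently across positions. Rivals can therefore be shared, and can themselves be targets. We define the total surprise of the episode as

$$\mathcal S=\sum_{\mu=1}^P\log\min\{k_\mu,\,M/P\}.\tag{6}$$

Under Zipf's law, $\gamma\log k_\mu$ is the surprisal of the target minus that of the top prediction.

**Theorem 2.** *If $4P\le M\le e^P$, then with probability at least $1-K/P$,*

$$|RN_c-2\mathcal S|\le K\big(P^{1/4}\mathcal S^{3/4}+P\big).\tag{7}$$

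When the mean surprise is large, the matrix $U$ therefore needs two parameters per nat:

$$RN_c\simeq2\mathcal S,\qquad\alpha_c\simeq\frac{R}{2\,\mathcal S/P}.\tag{8}$$

The shapes $f_\mu$ drop out, because convexity lets each latent norm be matched to the local slope of the logits. The target then only has to pass the $k_\mu-1$ tokens above it, whose connections fill a ball of radius about $\sqrt{2\log k_\mu}$.

*Vocabulary size.* The vocabulary enters Eq. (6) only through the ceiling $M/P$. If every target has the same large rank $k$, then $\alpha_c\simeq R/(2\log k)$ for all $M$ between $kP$ and $e^P$, even though the prior predicts none of the targets. The $1/\log\beta$ decay in Eq. (1) is thus not universal.

*Prediction-error coding.* Reference [1] found that representations grow with surprise. Here this is forced, with a definite form. Choose latent coordinates in which $U^\top U=I$, and let $N\simeq2\mathcal S/R$. Then, with probability tending to one, every solution of Eq. (2) satisfies

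$$\sum_\mu\Big(|h_\mu|-\sqrt{2\log\min\{k_\mu,M/P\}}\Big)^2=o(\mathcal S).\tag{9}$$

*Repeated targets.* If targets repeat, with bounded mean multiplicity, Eq. (8) still holds with each distinct token counted once, at its most surprising occurrence. All of these statements are proved in Appendix C.

## V. Shared rival model

We next take up the problem left open in Ref. [1]. Position $\mu$ has an arbitrary nonempty set $\mathcal R_\mu$ of rivals among the distractors, and these sets may overlap in any way. The bias is $\delta_\mu^n=-\Delta_\mu<0$ for $n\in\mathcal R_\mu$, and $+1$ otherwise. We assume that at least half of the tokens are *plain*, meaning neither targets nor rivals.

Theorem 1 already gives the capacity of this model. To evaluate it, let $\chi(g)=\langle[z-g]_+^2\rangle$ for a standard Gaussian $z$, and consider the convex program

$$Q=\min\Big\{\sum_\mu\rho_\mu^2+\sum_{\text{rivals }n}\chi(g_n)\ :\ (1+\Delta_\mu)\rho_\mu-g_n\ge\Delta_\mu\tau\ \text{ for }n\in\mathcal R_\mu\Big\}.\tag{10}$$

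Here $\rho_\mu$ is the amplitude of a target, and $g_n$ is the level below which a rival is held. A shared rival is paid for only once.

**Theorem 3.** *Split the positions into $R$ groups, possibly empty, so that different groups have no common rival. Let $Q_i$ be the contribution of group $i$ to $Q$. With probability at least $1-Ke^{-P/2}$,*

$$Q/R-\mathrm{err}\le N_c\le\max_iQ_i+\mathrm{err},\qquad \mathrm{err}=K(P^{1/4}Q^{3/4}+P).\tag{11}$$

To leading order, $N_c$ therefore always lies between $Q/R$ and $Q$. Both ends occur, as two examples with fixed $\Delta_\mu=\Delta$ show (Appendix D).

*Local sharing.* Let the positions form many blocks, each consisting of $d$ targets with $k$ common rivals. The blocks can be split evenly, so $N_c\simeq Q/R$ and

$$\alpha_c\simeq\frac{R}{2\log\beta}\times\begin{cases}\dfrac{(1+\Delta)^2+d/k}{\Delta^2},&k/d\text{ fixed},\\[3mm]\Big(\dfrac{1+\Delta}{\Delta+\sqrt\theta}\Big)^2,&k/d=(M/P)^\theta,\ 0<\theta<1.\end{cases}\tag{12}$$

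The case $d=k=1$ is the zero-margin pair model, and $\theta\to1$ returns the LoRA-only capacity.

*Global sharing.* Let all positions have the same $k$ rivals, with $P/\tau^2\ll k\ll P$. Then

$$N_c\simeq2k\Delta^2\log\beta\qquad\text{for every fixed }R\ge2.\tag{13}$$

It is now cheaper to move the rivals than the targets. A single position already forces all rivals to move along one direction, so additional latent dimensions do not help. The linear dependence on $R$ in Eq. (1) is thus not universal either.

## VI. The margin

Following Ref. [1], storage with margin $\kappa$ means that $\max_n|h_n|\le1$ and that the left side of Eq. (2) exceeds $\kappa|x_\mu|$. This notion depends on the latent coordinates. A layout with margin $\kappa$ accordingly includes an invertible $R\times R$ matrix $L$. We require the left side of Eq. (3) to exceed $\kappa|L^{-\top}\hat x_\mu|$, and we require

$$|Lc_n|+r_n\|L\|\le1\qquad\text{for all }n.$$

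Let $\mathcal E(\kappa)$ be the infimum of the cost over these layouts.

**Theorem 4.** *For each $\epsilon\in(0,1)$ there is a constant $K_\epsilon$, depending only on $\epsilon$ and $R$, such that for every table and $K_\epsilon P\le N\le M/K_\epsilon$, the following hold with probability at least $1-Ke^{-P/2}$.*

*(a) If $\mathcal E(\kappa)<(1-\epsilon)N$, the episode can be stored with margin $(1-\epsilon)\kappa$.*

*(b) If the episode can be stored with margin $\kappa$, then $\mathcal E((1-\epsilon)\kappa)\le(1+\epsilon)N$.*

For the pair model with $\Delta_\mu\le\Delta_{\max}$ and fixed $0<\kappa<2/(1+\Delta_{\max})$, Appendix E gives

$$R\,\mathcal E(\kappa)\simeq\tau^2\sum_\mu I_0(\Delta_\mu,\kappa),\tag{14}$$

where $I_0$ is the function introduced in Ref. [1],

$$I_0(\Delta,\kappa)=\min\{p^2+q^2:\ |p|,|q|\le1,\ (1+\Delta)p-q\ge\Delta+(1+\Delta)\kappa\}.$$

This proves their replica prediction $C=1/(2\langle I_0\rangle)$ for Eq. (1).

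## VII. Discussion

We have reduced the capacity of a low-rank adapter, for any prior, to a deterministic geometric problem. Its solutions show when Eq. (1) applies. The factor $\log\beta$ appears when correcting an error exposes the target to the bulk of the vocabulary. This is always so in the pair model, where all non-rivals have the same logit. A graded prior keeps the bulk out of the competition, and the log-rank takes the place of $\log\beta$. The factor $R$ appears when the corrections can be divided among orthogonal directions, which widely shared rivals can prevent.

The results have several limits. They are sharp only when $\mathcal E/P$ is large. They neither prove nor contradict the finite-$\beta$ replica symmetry breaking curves of Ref. [1], and they give no quantitative prediction at the loads $\alpha\approx3$–$5$ of the LLM experiments reported there. We assumed a Gaussian readout independent of the biases, and Theorem 1 assumes distinct targets. Finally, Eq. (4) is nonconvex, and we do not claim an efficient algorithm for a general table. We have run no simulations. A natural test of Eq. (8) would be to compare the minimal adapter size of surprising texts with their summed log-ranks.

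## Appendix A: From a layout to an adapter

We may assume $P\ge R$, since otherwise the probability bounds are vacuous for large $K$. Matrix norms are operator norms unless marked $F$, and $A_J$ denotes the rows of $A$ in a set $J$.

Let $G$ be an $m\times k$ standard Gaussian matrix, and let $z\in\mathbb R^m$ and $z'\in\mathbb R^k$ be independent standard Gaussian vectors. We use three standard facts.

- **(G1)** [14] We have $\|G\|\le\sqrt m+\sqrt k+w$. If $m\le k$, all $m$ singular values are at least $\sqrt k-\sqrt m-w$. Each statement fails with probability at most $e^{-w^2/2}$.
- **(G2)** [14] A 1-Lipschitz function of $z$ exceeds its mean by $w$ with probability at most $e^{-w^2/2}$.
- **(G3)** For compact convex $\mathcal C\subset\mathbb R^m$, the probability that no $u$ has $Gu\in\mathcal C$ is at most $2\Pr[\,|z'|\le\operatorname{dist}(z,\mathcal C)]$.

Fact (G3) follows from Gordon's min–max theorem [15,16]. For continuous $\psi$, with $y$ and $u$ ranging over unit vectors, that theorem states

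$$\Pr\Big[\min_y\max_u\big(y^\top Gu+\psi(y)\big)<0\Big]\le2\Pr\Big[\min_y\max_u\big(z'\cdot u+z\cdot y+\psi(y)\big)\le0\Big].$$

Take $\psi$ to be the support function of $\mathcal C$. If $\mathcal C$ misses the image of the unit ball under $G$, a separating hyperplane gives the event on the left. The min–max on the right is at least $|z'|-\operatorname{dist}(-z,\mathcal C)$.

**Lemma 1.** *For $t\ge0$, moving each target to $c_\mu+t\hat x_\mu$ and increasing each distractor radius by $t$ preserves Eq. (3). It increases $\|c\|$ by at most $t\sqrt P$.*

*Proof.* For a distractor the two changes cancel. For another target $\nu$, the left side of Eq. (3) changes by $t(1-\hat x_\mu\cdot\hat x_\nu)\ge0$. The change in the matrix of centers has Frobenius norm $t\sqrt P$. ∎

The next lemma builds an approximate solution and then repairs it with independent coordinates. This principle is also used in Ref. [4].

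**Lemma 2.** *Let $J$ contain the targets. Prescribe points $c_n$ for $n\in J$ and radii $r_n\ge0$ for $n\notin J$, and put $b=|J|+\sum_{n\notin J}e^{-r_n^2/2}$. If $\sqrt N\ge\|c\|+12\sqrt{Rb}$, then with probability at least $1-Ke^{-P/2}$ there is a $U$ with $h_n=c_n$ on $J$ and $|h_n|\le r_n+\sqrt R$ off $J$.*

*Proof.* Put $\eta=10\sqrt{b/N}<1$ and $v=1-\sqrt R\,\eta>0$. We apply (G1) and (G2) with $w=\sqrt b\ge\sqrt P$.

Let $U_0$ be the minimum-norm solution of $U_0^\top a_n=c_n$ for $n\in J$. By (G1), $\|U_0\|\le\|c\|/(\sqrt N-2\sqrt b)\le v$.

Given $A_J$, the vectors $U_0^\top a_n$ with $n\notin J$ are independent centered Gaussians with covariance at most $v^2I$. Let $d_n$ be the shortest vector for which $|U_0^\top a_n+d_n|\le v(r_n+\sqrt R)$. Then $|d_n|$ is stochastically dominated by $[|\xi|-\sqrt R-r_n]_+$, with $\xi$ standard Gaussian in $\mathbb R^R$. By (G2), this variable has second moment at most $2e^{-r_n^2/2}$. A second application of (G2) gives $(\sum_n|d_n|^2)^{1/2}\le3\sqrt b$.

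The components of the $a_n$, $n\notin J$, orthogonal to the rows of $A_J$ form a standard Gaussian matrix $G$ with $N-|J|$ columns, independent of the $d_n$. For each coordinate $i\le R$, apply (G3) to the box

$$\mathcal C_i=\prod_{n\notin J}\big[d_{n,i}/\eta-r_n,\ d_{n,i}/\eta+r_n\big].$$

A scalar Gaussian satisfies $\langle[|z|-r]_+^2\rangle\le e^{-r^2/2}$, so (G2) gives

$$\operatorname{dist}(z,\mathcal C_i)\le3\sqrt b/\eta+2\sqrt b\le\sqrt N/2,\qquad|z'|\ge\sqrt N-3\sqrt b>\sqrt N/2.$$

Hence there are vectors $u_i$, orthogonal to the rows of $A_J$, with $|a_n\cdot u_i-d_{n,i}|\le\eta r_n$ for all $n\notin J$. Each is found by a linear program.

Adding $u_i$ to column $i$ of $U_0$ leaves the connections on $J$ unchanged. Off $J$, it gives $|h_n|\le v(r_n+\sqrt R)+\sqrt R\,\eta r_n\le r_n+\sqrt R$. ∎

**Proposition 1.** *Let a layout have cost at most $E$, and let $1\le t\le(E/P)^{1/4}$. If $N\ge E(1+K/t)$, then with probability at least $1-Ke^{-P/2}$ the episode can be stored with the layout's latents, with each $h_n$ within $2t+\sqrt R$ of its ball.*

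*Proof.* Let $J$ consist of the targets and the distractors with $|c_n|>t$. Since $\sum_n|c_n|^2\le RE$, we have $|J|\le P+RE/t^2$.

Apply Lemma 1 with shift $2t+\sqrt R$. For $n\notin J$, the enlarged ball contains the ball of radius $r_n+t+\sqrt R$ about the origin. It therefore suffices to apply Lemma 2 with the shifted centers on $J$ and radii $r_n+t$ off $J$. Using $P\le E/t^4$,

$$b\le P+RE/t^2+Ee^{-t^2/2}\le KE/t^2,\qquad\|c\|\le\sqrt E\,(1+K/t).$$

The hypothesis of Lemma 2 follows. ∎

Taking $E=\mathcal E+1$ and $t=(E/P)^{1/4}$ proves the upper bound in Theorem 1.

## Appendix B: From an adapter to a layout

At each position $\mu$, order the distractors by increasing $\delta_\mu^n$, breaking ties in a fixed way. A *draft* is specified by integers $j_1,\dots,j_P\ge0$. Position 1 takes its first $j_1$ distractors, position 2 takes its first $j_2$ among those that remain, and so on. This produces disjoint sets $D_\mu$ with union $D$.

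Every union of initial segments of the $P$ orders is a draft. The number of drafts of size $m$ is at most $\binom{m+P-1}{P-1}$, which does not depend on $M$.

**Lemma 3.** *Let $N\ge P$. There is a constant $K_1\ge1$, depending only on $R$, such that with $m_s=\lceil K_1Ne^{(s+2)^2/2}\rceil$ the following hold with probability at least $1-4e^{-P}$.*

*(i) For every draft, the rows of $A$ indexed by the targets and $D$ have norm at most $\sqrt N+3\sqrt{|D|+P}$.*

*(ii) Let $s\ge0$ be an integer, $U^\top U=I$, and $|\hat x_\mu|=1$. If a draft satisfies $\hat x_\mu\cdot U^\top a_n\le s$ for all $\mu$ and all $n\in D_\mu$, then $|D|<m_s$.*

*Proof.* For (i), use (G1) with $w=2\sqrt{m+P}$ for each of the at most $2^{m+P}$ drafts of size $m$. The total failure probability is at most $\sum_me^{-(m+P)}\le2e^{-P}$.

For (ii), we can stop a draft early, so it suffices to exclude drafts of size exactly $m=m_s$. For these, (i) gives $\|A_D\|\le6\sqrt m$. Put

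$$p=\Pr(z>s+1)\ge\tfrac16e^{-(s+3/2)^2/2},\qquad\varepsilon^2=\frac{p}{288R}.$$

Choose $\varepsilon$-nets of the matrices with orthonormal columns and of the unit sphere, with at most $(3/\varepsilon)^{NR}$ and $(3/\varepsilon)^R$ points. Round $U$ and each $\hat x_\mu$ to these nets. The $m$ numbers $\hat x_\mu\cdot U^\top a_n$ change by a vector of squared norm at most

$$\big(2\varepsilon\sqrt R\,\|A_D\|\big)^2\le mp/2.$$

If all of them were at most $s$, then at most $mp/2$ of the rounded numbers exceed $s+1$.

For a fixed draft and fixed net points, the rounded numbers are independent standard Gaussians. By the Chernoff bound, this event has probability at most $e^{-mp/8}$, and $mp/8\ge K_1Ne^{s/2}/48$.

The logarithm of the number of drafts and net points is at most

$$N\log(2em/N)+2RN\log(3/\varepsilon)\le KN\big[\log K_1+(s+2)^2\big],$$

with $K$ independent of $K_1$. For large $K_1$, the union bound is therefore at most $e^{-N(s+1)}$ for every $s$. Summing over $s$ completes the proof. ∎

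**Proposition 2.** *Let $1\le t\le(N/P)^{1/4}$. On the event of Lemma 3, every solution of Eq. (2) yields a layout of cost at most $N(1+K/t)$. In coordinates where $U^\top U=I$, this layout has $|c_\mu-h_\mu|=2t+5$.*

*Proof.* Absorbing an $R\times R$ factor into the latents, we may take $U^\top U=I$. The inequalities are strict, so we may also take $x_\mu\ne0$. Put $\lambda_\mu=1/|x_\mu|$ and $\hat x_\mu=\lambda_\mu x_\mu$. For each distractor define

$$s_n=\min_\mu\big(\hat x_\mu\cdot h_\mu+\lambda_\mu\delta_\mu^n\big),\qquad D(s)=\{n>P:s_n\le s\}.$$

The set $D(s)$ is a union of initial segments, and hence a draft. By Eq. (2), each token $n$ taken by position $\mu$ has $\hat x_\mu\cdot h_n<s$. Lemma 3(ii) gives

$$|D(s)|<m_s\qquad\text{for all integers }s\ge0.\tag{B1}$$

Let $D=D(-t)$. Then $|D|<m_0\le KN$, and $|h_n|>t$ on $D$. Lemma 3(i) gives $t^2|D|\le R\|A_D\|^2\le KN$, so $|D|\le KN/t^2$.

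Define the layout as follows:

- Targets have $c_\mu=h_\mu+(2t+5)\hat x_\mu$.
- Tokens in $D$ have $c_n=h_n$ and $r_n=0$.
- All other distractors have $c_n=0$ and $r_n=s_n+2t+4>0$.

Equation (3) holds for the first two classes by Lemma 1, and for the third by the definition of $s_n$. By Lemma 3(i) and $P\le N/t^4$,

$$\|c\|\le\sqrt N+3\sqrt{|D|+P}+(2t+5)\sqrt P\le\sqrt N(1+K/t).$$

Group the third class by $s=\max\{0,\lceil s_n\rceil\}$. Group $s$ has fewer than $m_s$ members by Eq. (B1), each with $r_n\ge s+3+t$. Therefore

$$\sum_ne^{-r_n^2/2}\le P+|D|+\sum_{s\ge0}m_se^{-(s+3)^2/2}e^{-t^2/2}\le KN/t^2.\qquad∎$$

To finish Theorem 1, take $N=\lfloor\mathcal E-K'P^{1/4}\mathcal E^{3/4}\rfloor$, with $K'$ larger than the constant in Proposition 2. If $N\ge P$, a solution at this $N$ would yield a layout of cost at most $N+KP^{1/4}N^{3/4}<\mathcal E$, which is impossible. If $N<P$, the lower bound in Eq. (5) is trivial with constant $K'+1$. ∎

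## Appendix C: The LoRA-only and ranked models

### 1. A scalar lower bound

The function $\chi$ is convex and decreasing. It satisfies $\chi(g)\le e^{-g^2/2}$ for $g\ge0$, $g^2\le\chi(g)\le g^2+1$ for $g\le0$, and

$$\chi(g)\ge\tfrac16e^{-([g]_++3/2)^2/2}.\tag{C1}$$

Given a layout of cost $E$, put $g_n=r_n-|c_n|+1$ for each distractor. Treating $|c_n|\le1$ and $|c_n|>1$ separately shows that $\chi(g_n)\le|c_n|^2+e^{-r_n^2/2}$. Hence

$$\sum_\mu|c_\mu|^2+\sum_{n>P}\chi(g_n)\le RE,\qquad g_n<|c_\mu|+1+\lambda_\mu\delta_\mu^n,\tag{C2}$$

where the second inequality follows from Eq. (3).

Let $F_\mu$ be disjoint sets of distractors with $\delta_\mu^n\le0$ on $F_\mu$. Put $\sigma'_\mu=\sqrt{2\log\max\{1,|F_\mu|\}}$ and $u_\mu=[\sigma'_\mu-5]_+$. By Eq. (C2),

$$RE\ge\sum_\mu\Big[|c_\mu|^2+|F_\mu|\,\chi(|c_\mu|+1)\Big]\ge\sum_\mu\Big[u_\mu^2+(|c_\mu|-u_\mu)^2\Big].\tag{C3}$$

The last step holds term by term. It is immediate if $|c_\mu|\ge u_\mu$. Otherwise $\sigma'_\mu>5$, and Eq. (C1) gives $|F_\mu|\chi(|c_\mu|+1)\ge\frac16e^{5\sigma'_\mu/2-25/8}\ge2\sigma_\mu'^2$.

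### 2. LoRA-only

For any table, center the distractors at the origin with radius $\tau$. Place the targets at distinct points of norm $\tau+1$, divided evenly among the $R$ coordinate axes and arbitrarily close to them. With $\hat x_\mu$ parallel to $c_\mu$ and $\lambda_\mu$ small, this is a layout. Thus

$$\mathcal E\le\lceil P/R\rceil(\tau+1)^2+2P.\tag{C4}$$

For $\delta=0$, Eq. (C3) with $|F_\mu|=\lfloor M/P\rfloor-1$ gives the matching bound $R\mathcal E\ge P[\tau-K]_+^2$.

### 3. Proof of Theorem 2

Put $\sigma_\mu=\min\{\sqrt{2\log k_\mu},\tau\}$, so that $2\mathcal S=\sum_\mu\sigma_\mu^2$. By Theorem 1, it suffices to show that $|R\mathcal E-2\mathcal S|\le K(\sqrt{P\mathcal S}+P)$.

*Lower bound.* Let $\ell_\mu=\min\{k_\mu-1,\lfloor M/4P\rfloor\}$. Let $F_\mu$ consist of the distractors in the top $\ell_\mu$ ranks at position $\mu$ that belong to no earlier $F_\nu$.

At most half of the $M-1$ competitors are targets or already taken. Given the earlier rankings, Hoeffding's inequality for sampling without replacement [17] gives $\Pr(|F_\mu|<\ell_\mu/4)\le e^{-\ell_\mu/8}$.

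Let $Y_\mu=\log(1+\ell_\mu)$ on this event and $Y_\mu=0$ otherwise. The conditional mean of $e^{Y_\mu}$ is less than 5, so $\sum_\mu Y_\mu\le3P$ except with probability $e^{-P}$. Moreover,

$$\sigma_\mu^2-2\log32-2Y_\mu\le\sigma_\mu'^2\le\sigma_\mu^2.$$

Hence $\sum_\mu(\sigma_\mu^2-\sigma_\mu'^2)\le KP$. Using $u_\mu^2\ge\sigma_\mu'^2-10\sigma'_\mu$ and the Cauchy–Schwarz inequality in Eq. (C3),

$$R\mathcal E\ge\sum_\mu u_\mu^2\ge2\mathcal S-K(\sqrt{P\mathcal S}+P).$$

*Upper bound.* Let $\zeta_\mu^n=\sqrt{2\log j}$, where $j$ is the rank of token $n$ at position $\mu$. By convexity and strict monotonicity of $f_\mu$, there is a $\lambda_\mu>0$ with

$$\lambda_\mu\delta_\mu^n\ge\zeta_\mu^n-\zeta_\mu^\mu\qquad\text{for all }n\neq\mu.$$

For $k_\mu>1$, take $1/\lambda_\mu$ to be a supporting slope of $f_\mu$ at $\zeta_\mu^\mu$. For $k_\mu=1$, take the slope of the chord to rank 2.

Center each distractor at the origin, with radius $r_n=1+\min\{\tau,\min_\mu\zeta_\mu^n\}$. Then

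$$\sum_{n>P}e^{-r_n^2/2}\le Me^{-\tau^2/2}+P\sum_{j\ge1}j^{-1}e^{-\sqrt{2\log j}}\le KP.$$

Call position $\mu$ *crowded* if another target $\nu$ has $\zeta_\mu^\nu\le\tau-1$. These events are independent, each with probability at most $e^{1/2-\tau}$. By Chebyshev's inequality, the number of crowded positions is at most $KP/(\tau+2)^2$, except with probability $K/P$.

Call $\mu$ *regular* if it is not crowded and $\sigma_\mu\le\tau-1$. Give regular targets norm $\sigma_\mu+3$, and all other targets norm $\tau+2$. Use distinct directions, with $\hat x_\mu$ parallel to $c_\mu$.

At a regular position, the left side of Eq. (3) is at least 2 for a distractor. For another target, it exceeds

$$(\sigma_\mu+3)-(\tau+2)+(\tau-1-\sigma_\mu)=0.$$

At any other position, the target is strictly farthest along $\hat x_\mu$, so Eq. (3) holds once $\lambda_\mu$ is replaced by a small enough value. Thus we have a layout, and

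$$\sum_\mu|c_\mu|^2\le\sum_\mu(\sigma_\mu+3)^2+KP\le2\mathcal S+K(\sqrt{P\mathcal S}+P).$$

Finally, assign the targets one by one to the coordinate axis with the smallest current sum of $|c_\mu|^2$, and perturb their directions arbitrarily little to make them distinct. The sums on different axes differ by at most $(\tau+2)^2\le KP$. Hence $R\|c\|^2\le\sum_\mu|c_\mu|^2+KP$, which completes the proof. ∎

*Proof of Eq. (9).* Apply Proposition 2 with $t=(N/P)^{1/4}$. The resulting layout has $RE\le2\mathcal S+o(\mathcal S)$, so Eq. (C3) gives $\sum_\mu(|c_\mu|-u_\mu)^2=o(\mathcal S)$. We also have $\sum_\mu(u_\mu-\sigma_\mu)^2\le KP$ and $\sum_\mu|c_\mu-h_\mu|^2\le K\sqrt{NP}$. Both are $o(\mathcal S)$, and the triangle inequality gives the claim.

*Repeated targets.* For the lower bound, keep only the most surprising occurrence of each token. For the upper bound, give each token the largest norm required by any of its occurrences, and use its direction at all of them. The inequalities above still hold. So do Lemma 1 and Proposition 1, which only require that all occurrences of a token share one latent direction.

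## Appendix D: The shared rival model

*Lower bound in Theorem 3.* By Eq. (C4), we need only consider layouts of cost $E\le KP\tau^2$. There are at least $M/2$ plain tokens, so by Eq. (C2) one of them has $\chi(g_n)\le K\tau^2e^{-\tau^2/2}$. The lower bounds on $\chi$ then give

$$g_n\ge\tau-K\quad\text{for some plain }n,\qquad\text{and hence}\quad|c_\mu|+\lambda_\mu\ge\tau-K\ \text{ for all }\mu.\tag{D1}$$

For $n\in\mathcal R_\mu$, Eq. (C2) reads $g_n<|c_\mu|+1-\Delta_\mu\lambda_\mu$. Eliminating $\lambda_\mu$ shows that $\rho_\mu=|c_\mu|+K$ and these $g_n$ are feasible in Eq. (10). Thus $\sqrt Q\le\sqrt{R\mathcal E}+K\sqrt P$.

*Upper bound.* Take a minimizer of Eq. (10), which has $\rho_\mu\ge0$. Cap every $\rho_\mu$ and $g_n$ at $\tau$, which preserves feasibility. Let $t=2+(Q/P)^{1/4}$, and let group $i$ use the coordinate axis $e_i$:

- A target has $c_\mu=(\rho_\mu+t+1)e_i$, $\hat x_\mu=e_i$, and $\lambda_\mu=\tau-\rho_\mu+1/(1+\Delta_\mu)$.
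- A rival has center $\min\{g_n,0\}e_i$ and radius $[g_n]_++t$.
- A plain token has center $0$ and radius $\tau+t$.

No ball extends beyond $\tau+t+1$ along any $e_i$, so Eq. (3) holds for $n\notin\mathcal R_\mu$. For $n\in\mathcal R_\mu$, its left side is

$$(1+\Delta_\mu)\rho_\mu-g_n-\Delta_\mu\tau+\frac1{1+\Delta_\mu}>0.$$

The lower bounds on $\chi$ give

$$\|c\|\le\max_i\sqrt{Q_i}+(t+1)\sqrt P,\qquad\sum_ne^{-r_n^2/2}\le2P+6Qe^{-(t-3/2)^2/2}\le KP.$$

Theorem 1 now gives Eq. (11). ∎

*Local sharing.* By convexity and symmetry, all $\rho_\mu$ can be taken equal, and likewise all $g_n$. Then

$$\frac QP=\min_g\Big\{\frac{[\Delta\tau+g]_+^2}{(1+\Delta)^2}+\frac kd\,\chi(g)\Big\}.$$

Since $\chi(g)$ is within 1 of $[-g]_+^2$,

$$\frac QP=\frac{\Delta^2\tau^2}{(1+\Delta)^2+d/k}+O(k/d).\tag{D2}$$

This gives the first line of Eq. (12). For $k/d=e^{\theta\tau^2/2}$, the choice $g=\sqrt\theta\,\tau$ makes the second term at most 1. By Eq. (C1), any $g\le\sqrt\theta\,\tau-5$ makes that term exceed $\tau^2$ for large $\tau$. This gives the second line.

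*Global sharing.* With $d=P$, Eq. (D2) and the upper bound give $\mathcal E\le(1+o(1))k\Delta^2\tau^2$, which is $o(P\tau^2)$. A nearly optimal layout therefore has a target with $|c_\mu|=o(\tau)$.

By Eq. (D1), this position has $\lambda_\mu\ge(1-o(1))\tau$. Equation (3) then forces $\hat x_\mu\cdot c_n\le-(1-o(1))\Delta\tau$ for all $k$ rivals. Hence

$$\|c\|^2\ge\sum_n(\hat x_\mu\cdot c_n)^2\ge(1-o(1))k\Delta^2\tau^2,$$

which proves Eq. (13).

## Appendix E: Finite margins

*Proof of Theorem 4.* A margin subtracts a constant from each row of $\delta$. This leaves the rankings unchanged, and with them the event of Lemma 3. Take $t=K/\epsilon$ with $K$ large, and then take $K_\epsilon$ large.

(a) Apply Proposition 1 to the shifted table with $E=(1-\epsilon)N$, obtaining connections $\tilde h_n$. Since the cost is below $N$, some radius is at least $\sqrt{2\log(M/N)}$, so $\|L\|\le(2\log K_\epsilon)^{-1/2}$. Therefore

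$$|L\tilde h_n|\le1+(2t+\sqrt R)\|L\|\le1+\epsilon.$$

The connections $L\tilde h_n/(1+\epsilon)$ and latents $(1+\epsilon)L^{-\top}\hat x_\mu/\lambda_\mu$ store the episode with margin $\kappa/(1+\epsilon)$.

(b) After a small perturbation, we can write $U=\tilde UL^\top$ with $\tilde U^\top\tilde U=I$ and $L$ invertible. Along the top right singular vector of $L$, every $\tilde U^\top a_n$ has component at most $s^*=1/\|L\|$.

Apply Lemma 3(ii) to the draft in which position 1 takes all distractors. This gives $M-P<m_s$ for every integer $s\ge s^*$. Two things follow. First, $s^*$ is as large as we wish when $K_\epsilon$ is large. Second, Eq. (B1) remains true when each $s_n$ is replaced by $\min\{s_n,s^*\}$.

With this replacement, Proposition 2 applied to $\tilde U$ yields a layout of cost at most $(1+\epsilon)N$, with

$$|Lc_n|+r_n\|L\|\le1+(2t+5)\|L\|\le1+\epsilon.$$

Dividing $L$ by $1+\epsilon$ gives a layout with margin $\kappa/(1+\epsilon)$. ∎

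*Proof of Eq. (14).* For the upper bound, take $\kappa'$ slightly above $\kappa$, and let $(p,q)$ attain $I_0(\Delta_\mu,\kappa')$. Place the target and its rival at $\tau pe_i$ and $\tau qe_i$ with radius zero, balancing the pairs over the axes. Center the plain tokens at the origin with radius $\tau$. With $L=I/\tau$, $\hat x_\mu=e_i$, and $\lambda_\mu=\tau(1-p+\kappa')$, this is a layout with margin $\kappa$. Its cost is $(1+o(1))\tau^2\sum_\mu I_0(\Delta_\mu,\kappa')/R$.

For the lower bound, take a nearly optimal layout. By Eq. (D1), some plain token has $r_n-|c_n|\ge\tau'=\tau-K$. Hence $\|L\|\le1/\tau'$ and $|L^{-\top}\hat x_\mu|\ge\tau'$.

Fix a small $\varepsilon>0$ and put $\kappa'=\kappa-\varepsilon$. The points $Lc_\mu$ lie in the unit ball, so all but $(3/\varepsilon)^R$ of them have another within distance $\varepsilon$. For such a target, let $\tau'p$ and $\tau'q$ be the components along $\hat x_\mu$ of its center and of its rival's center.

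The constraints from the neighboring target and from the plain token give $\lambda_\mu\ge\tau'(\kappa'+[1-p]_+)$. The constraint from the rival then gives

$$p-q\ge(1+\Delta_\mu)\kappa'+\Delta_\mu[1-p]_+.$$

Because $(1+\Delta_\mu)\kappa'\le2$, the minimum of $p^2+q^2$ over this region is attained at $p\le1$. The minimizer either is proportional to $(1+\Delta_\mu,-1)$ or has $p=1$, and in both cases it lies in $[-1,1]^2$. The minimum therefore equals $I_0(\Delta_\mu,\kappa')$.

Summing over these pairs gives $R\|c\|^2\ge(1-o(1))\tau^2\sum_\mu I_0(\Delta_\mu,\kappa')$. The function $I_0$ is continuous and, for $\kappa>0$, bounded away from zero. Letting $\kappa'\to\kappa$ in both bounds completes the proof. ∎
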